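\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Hd{\mathcal{H}^d}
\def\G{\mathcal{G}}
\def\m{\mathsf{m}}
\def\eps{\varepsilon}

\begin{document}

\title[A critical exponent between one and two]{A critical exponent between one and two for exponential elliptic problems in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u=f(u)$ in dimension $N\ge3$, where $f(u)$ grows like $e^{u^\beta}$. We show that the threshold for a priori energy bounds lies strictly between $1$ and the Trudinger--Moser exponent $2$. There is $\beta_*(N)>1$ such that, for $1\le\beta<\beta_*(N)$, all solutions obey a universal interior energy estimate, with no symmetry or stability assumption. For $\beta<2$ close to $2$ the estimate fails, and the model Dirichlet problem has infinitely many noncongruent positive solutions in every bounded or unbounded annulus.
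\end{abstract}

\maketitle

\section{Introduction}

This paper deals with positive solutions of
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\Omega\subset\R^N,\qquad N\ge3,
\end{equation}
where $f(s)$ grows like $e^{s^\beta}$. Such nonlinearities are supercritical in the sense of Sobolev, and pointwise bounds fail already for radial solutions \cite{JL,KW}. We ask for which $\beta$ the energy of the solutions is nevertheless under control.

In the plane, the critical growth is given by the Trudinger--Moser exponent $\beta=2$. Boscaggin, Colasuonno, Noris and Sani \cite{BCNS} carried the subcritical planar theory over to the annulus
\[
A=\{x\in\R^N:\ R_0<|x|<R_1\},\qquad 0<R_0<R_1\le\infty .
\]
Building on \cite{BCNW,CM}, they work in a cone of monotone functions of two variables, in which every $\beta<2$ is subcritical. Their model problem is
\begin{equation}\label{model}
\begin{cases}
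-\Delta u+\lambda u=u^{\beta-1}(e^{u^\beta}-1)&\text{in }A,\\
u>0&\text{in }A,\\
u\in H^1_0(A),
\end{cases}
\end{equation}
with $1<\beta<2$ and $\lambda>0$ ($\lambda\ge0$ if $A$ is bounded). They obtain one nonradial solution when $N$ or $\lambda R_0^2$ is large enough.

Much less is known without symmetry. For $f(u)=e^u$, the planar compactness theory of Brezis--Merle \cite{BM} and Shafrir \cite{Sh} has partial counterparts in higher dimensions: see Da Lio \cite{DL}, Da Lio--Hyder \cite{DH} and Fu--Wang--Wang--Wu \cite{FWWW}. These works start from information on the energy. We know of no result that bounds the energy of arbitrary positive solutions when $\beta>1$.

We prove such a bound for $\beta$ near $1$, and we show that it breaks down before $\beta$ reaches $2$. For the model problem the result reads as follows.

\begin{theorem}\label{thm:model}
Let $N\ge3$. There exist $1<\beta_*(N)\le\beta^*<2$, with $\beta^*$ independent of $N$, such that the following holds for all $A$ and $\lambda$ as above.
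\begin{itemize}
\item[(i)] If $1<\beta<\beta_*(N)$, the classical solutions of \eqref{model} form a precompact subset of $H^1_{\rm loc}(A)$. There is $C=C(N,\beta,\lambda)$ such that they satisfy
\begin{equation}\label{est}
\int_{B_r(x)}|\nabla u|^2\le C\,r^{N-2}(1+|\log r|)^{2/\beta}
\end{equation}
whenever $r\le1$ and $B_{2r}(x)$ is contained in the domain.
\item[(ii)] If $\beta^*<\beta<2$, problem \eqref{model} has infinitely many pairwise noncongruent nonradial classical solutions. Their energy is unbounded, and \eqref{est} fails.
\end{itemize}
\end{theorem}

A heuristic computation explains both parts. Suppose that $u$ concentrates at height $\gamma\gg1$ along a set of codimension two. At the scale $\eps$ given by $2\log(1/\eps)\approx\gamma^\beta$, it resembles an entire solution of $-\Delta U=e^U$. Let $\theta$ be the mass of $e^U$ per unit $(N-2)$-dimensional area. Between the distances $\eps$ and $1$, the function $u$ decreases by about
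\[
\frac{\theta}{2\pi\beta\gamma^{\beta-1}}\log\frac1\eps\approx\frac{\theta}{4\pi\beta}\,\gamma .
\]
So concentration requires $\theta=4\pi\beta$. In the plane $\theta=8\pi$, which gives $\beta=2$. For $N\ge3$ we show that $\theta$ can take every value slightly below $8\pi$, and that it stays away from $4\pi$.

\section{Statements of the main results}

Given $\beta\ge1$, we assume
\begin{itemize}
\item[$(f_\beta)$] $f\in C^1([0,\infty))$, $f(s)>0$ for large $s$, and $\displaystyle\lim_{s\to\infty}\frac{f'(s)}{s^{\beta-1}f(s)}=\beta$.
\end{itemize}
This covers \eqref{model}. With $\beta=1$ it also covers the Gelfand and Keller--Segel nonlinearities $ce^s$ and $ce^s-s$.

\begin{theorem}\label{thm:A}
For every $N\ge3$ there is $\beta_*(N)>1$ with the following property. Let $1\le\beta<\beta_*(N)$, let $f$ satisfy $(f_\beta)$, and let $\Omega\subset\R^N$ be open. Then every nonnegative classical solution of \eqref{eq} satisfies \eqref{est}, with $C=C(N,f)$. If $\beta>1$, these solutions form a precompact subset of $H^1_{\rm loc}(\Omega)$.
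\end{theorem}

The heart of the proof is Proposition \ref{prop:gap}. It says that, where the energy concentrates, the mass has density at least $\theta_*>4\pi$. We use defect measures and slices as Lin \cite{Lin} does for harmonic maps, and a regularity criterion modelled on the $\eta$-ellipticity of Ginzburg--Landau theory \cite{BBO}. Since no energy bound is assumed, the limit varifolds have no lower density bound. We replace it by an upper bound on their size.

For the second result, write $x=(x',x'')\in\R^2\times\R^{N-2}$ and set
\[
\Gamma=\{x:\ |x|=R_0,\ |x'|^2=R_0^2/(N-2)\}.
\]
This is a minimal hypersurface of the inner sphere. For $N=3$ it is the equator.

\begin{theorem}\label{thm:B}
There is an absolute constant $\beta^*<2$ with the following property. Let $N\ge3$, $\beta^*<\beta<2$ and $\lambda>0$ ($\lambda\ge0$ if $A$ is bounded). For every large integer $k$, problem \eqref{model} has a classical solution $u_k$ that is invariant under the rotation of $x'$ by $2\pi/k$. As $k\to\infty$, $u_k\to0$ locally uniformly in $\overline A\setminus\Gamma$, and
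\[
\max u_k\sim(2\log k)^{1/\beta},\qquad
\int_A|\nabla u_k|^2\sim4\pi\,\mathcal H^{N-2}(\Gamma)\,(2\log k)^{(2-\beta)/\beta}.
\]
There is no constant $C$ for which all the $u_k$ satisfy \eqref{est}.
\end{theorem}

The profile of $u_k$ is a solution of the Liouville equation that oscillates along $\Gamma$. We obtain it by Dancer's bifurcation argument \cite{Da}, which Albesiano \cite{Alb} applied to Liouville equations in dimensions two and four. Concentration near minimal submanifolds of the boundary is known for powers close to a higher critical exponent \cite{dPMP}. The use of the order of symmetry as the large parameter follows Wei and Yan \cite{WY}.

The two theorems give Theorem \ref{thm:model} and the following statement.

\begin{corollary}
Let $\beta_c(N)$ be the supremum of the numbers $b$ such that \eqref{est} holds, with $C=C(N,f)$, for all nonnegative classical solutions of \eqref{eq} whenever $f$ satisfies $(f_\beta)$ with $1\le\beta<b$. Then $1<\beta_c(N)<2$ for every $N\ge3$.
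\end{corollary}

\begin{remark}
We do not compute $\beta_c(N)$, and we do not prove that \eqref{est} fails for every $\beta\in(\beta_c(N),2)$. Theorem \ref{thm:A} gives interior bounds only.
\end{remark}

Section \ref{sec:A} proves Theorem \ref{thm:A}, using a rigidity result for varifolds given in the Appendix. Section \ref{sec:B} proves Theorem \ref{thm:B} and can be read independently.

\section{A priori estimate}\label{sec:A}

Set $d=N-2$, and let $\omega_d$ be the volume of the unit ball of $\R^d$. Thus $|\mathbb S^{N-1}|=2\pi\omega_d$. In this section $1\le\beta\le3/2$. Constants depend only on $N$, except that in arguments involving a sequence they may depend on the sequence.

\subsection{Properties of the nonlinear term}
Translating $u$ and $f$, we may assume $u\ge1$. Fix $C_0\ge0$ such that $\phi:=f+C_0\ge1$, and fix a primitive $F\ge0$ of $f$. For small $r$, put $t=\log(1/r)$ and define the height $\gamma=\gamma(r)$, the unit $\kappa=\kappa(r)$ and the function $q_r$ by
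\[
r^2\phi(\gamma)=\kappa=\frac1{\beta\gamma^{\beta-1}},\qquad q_r(w)=\frac{\phi(\gamma+\kappa w)}{\phi(\gamma)}\quad(w\ge-\gamma/\kappa).
\]
As $r$ decreases, $\gamma$ increases to infinity and $\kappa\le1$ does not increase. We have $\phi'/\phi\sim\beta s^{\beta-1}$ and $F\sim\phi/(\beta s^{\beta-1})$. Hence, as $r\to0$,
\begin{equation}\label{N1}
\frac{\gamma^\beta}{2t}\to1,\qquad\frac1{2\kappa}\frac{d\gamma}{dt}\to1,\qquad q_r(w)\to e^w\ \text{ locally uniformly}.
\end{equation}
For the same reasons there is $r_0=r_0(f)$ such that, for $\rho\le r\le r_0$,
\begin{gather}
q_r(w)\le e^{w/2}\quad(w\le0),\qquad e^{w/2}\le q_r(w)\le e^{2w(1+w/t)}\quad(w\ge0),\label{N2}\\
r^2F(s)\le4\kappa r^2\phi(s)+\sqrt r,\qquad C_0r^2\le\sqrt r\le\kappa^2,\label{N3}\\
1\le\kappa(r)/\kappa(\rho)\le(2\log\rho/\log r)^{\beta-1}.\label{N4}
\end{gather}
For the first inequality in \eqref{N2}, use $\gamma^\beta-s^\beta\ge\gamma^{\beta-1}(\gamma-s)$ for $s\le\gamma$. For \eqref{N3}, treat $s\ge\gamma/2$ and $s\le\gamma/2$ separately.

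We take $r_0$ so small that the two ratios in \eqref{N1} lie in $[0.9,1.1]$. All radii below are at most $r_0$. We also fix a nondecreasing function $\varpi_f(r)\ge r$, tending to $0$ with $r$ and infinite for $r>r_0$, that bounds the three errors in \eqref{N1}. The last error is measured in a fixed metric for locally uniform convergence.

\subsection{Scale invariant quantities}
Let $u\ge1$ solve \eqref{eq} and let $\mu=\phi(u)\,dx$. For $B_r(x)\Subset\Omega$, let $u_r(x)\ge0$ be the mean of $u$ over $\partial B_r(x)$ minus $C_0r^2/(2N)$. Define
\begin{align*}
m(x,r)&=\frac{\mu(B_r(x))}{\kappa\omega_dr^d},&E(x,r)&=\frac1{2\kappa^2\omega_dr^d}\int_{B_r(x)}|\nabla u|^2,\\
\ell(x,r)&=\frac{\gamma-u_r(x)}\kappa,&\mathcal O(x,r)&=1+\frac1{\kappa r^{N-1}}\int_{B_r(x)}|\nabla u|.
\end{align*}
By the trace and Poincar\'e inequalities, the means of $u$ over any two balls or spheres in $\overline B_r(x)$ with radii at least $r/8$ differ by at most $C\kappa\,\mathcal O(x,r)$. We use this without comment.

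\begin{lemma}
Let $\rho\le r$, and let the balls involved be compactly contained in $\Omega$. Then
\begin{gather}
-r\partial_ru_r(x)=\kappa\,m(x,r)/2\pi,\qquad-C\le\ell(x,r)\le4t,\label{mean}\\
m(x,r)\le C\mathcal O(x,2r)\le C(1+E(x,2r)),\qquad \mathcal O(x,r/4)\le Ct,\label{mO}\\
\mathcal O(x,\rho)\le C\Big(1+\frac\rho r\mathcal O(x,r)+\int_\rho^r\frac\rho\sigma\,m(x,\sigma)\frac{d\sigma}\sigma\Big)\quad\text{if }\kappa(r)\le2\kappa(\rho),\label{osc}\\
\int_{B_r(x)}(u-u_r(x))^+d\mu\le C\kappa^2r^d(1+E(x,2r)),\label{ent}\\
\kappa(\rho)^2E(x,\rho)\le C\kappa(r)^2(1+E(x,r))+C\int_\rho^r\kappa(\sigma)^2m(x,\sigma)\frac{d\sigma}\sigma.\label{mon}
\end{gather}
\end{lemma}

\begin{proof}
The identity in \eqref{mean} is the divergence theorem, and $\ell\le\gamma/\kappa\le4t$. Since $q_r(w)\ge e^{w/2}-1$, Jensen's inequality shows that the decreasing function $\bar w(\sigma)=(u_{\sigma r}(x)-\gamma)/\kappa$ satisfies $-\bar w'\ge\sigma(e^{\bar w/2}-1)/N$. This forces $\bar w(1)\le C$.

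In particular the mean of $u$ over $B_r(x)$ is at most $C\gamma$. The interior $W^{1,1}$ estimate for superharmonic functions then gives the last inequality in \eqref{mO}. The rest of \eqref{mO}, and \eqref{ent}, follow by testing the equation with a cutoff $\zeta$ and with $\zeta^2(u-u_r(x))^+$. For \eqref{osc}, write $u$ in $B_{r/2}(x)$ as the Newtonian potential of $\mu\llcorner B_{r/2}(x)$ plus a function with constant Laplacian, and estimate the two gradients.

Finally, let $\mathsf F(r)=(\omega_dr^d)^{-1}\int_{B_r(x)}F(u)$. The Pohozaev identity and \eqref{N3} give
\begin{equation}\label{poh}
r\partial_r(\kappa^2E-\mathsf F)\ge-2\mathsf F,\qquad0\le\mathsf F\le4\kappa^2m+C\sqrt r .
\end{equation}
Integrating, and using $\mathsf F(\rho)\le C\int_\rho^{2\rho}\mathsf F\,d\sigma/\sigma$, we get \eqref{mon} for $\rho\le r/2$. The case $\rho>r/2$ is trivial.
\end{proof}

By \eqref{ent} and Chebyshev's inequality, for every $h>0$,
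\begin{equation}\label{cheb}
\kappa\,m(x,r)\le\frac{C\kappa^2(1+E(x,2r))}h+\frac{\mu(B_r(x)\cap\{u\le u_r(x)+h\})}{\omega_dr^d}.
\end{equation}

\subsection{A regularity criterion}

\begin{proposition}\label{prop:eta}
There is $\eta>0$ such that, if $1+E(x_0,8r)\le\eta\,\ell(x_0,r)$, then $r^2\phi(u)\le C\kappa(r)$ in $B_r(x_0)$.
\end{proposition}

\begin{proof}
\textbf{A bound on the mass.} We claim that for each $L\ge1$ there is $\eta_L>0$ such that
\begin{equation}\label{step1}
a_0:=1+E(x,4r)\le\eta_L\ell(x,r)\quad\Longrightarrow\quad m(x,r)\le\frac{Ca_0}{L\,\ell(x,r)},
\end{equation}
with $C$ independent of $L$. Write $\ell=\ell(x,r)$, and note that $\ell\ge1/\eta_L$ is large. Since $\ell\le4t$, \eqref{N2} gives $q_r(w)\le e^{L'\ell}$ for $w\le L\ell$, where $L'=2L(1+4L)$.

Fix $y\in B_r(x)$. For $\rho=re^{-s}$ put $a(s)=a_0+(u_\rho(y)-u_r(y))/\kappa$. By \eqref{mean} and \eqref{mon},
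\[
\kappa(\rho)^2(1+E(y,2\rho))\le C\kappa^2a(s).
\]
As long as $a\le\ell/4$ we have $u_\rho(y)\le\gamma-\kappa\ell/2$. Then \eqref{cheb} at $(y,\rho)$, with $h=\kappa\ell/4$, gives
\[
a'\le Ca/\ell+Ce^{-\ell/8}\le Ca/\ell .
\]
So $a\le e^{CL'}a_0<\ell/4$ on $[0,L'\ell]$, if $\eta_L$ is small.

Now take $\rho=re^{-L'\ell}$. We have shown that $u_\rho\le\gamma-\kappa\ell/2$ in $B_r(x)$. By \eqref{mean} and Fubini's theorem, $u\ge u_\rho$ and
\[
\int_{B_r(x)}(u-u_\rho)\le C\rho^2\mu(B_{2r}(x))\le C\kappa a_0\rho^2r^d .
\]
Hence $B_r(x)\cap\{u>u_\rho+\kappa\}$ has measure at most $Ca_0e^{-2L'\ell}r^N$. Therefore
\[
\mu(B_r(x)\cap\{u\le\gamma+\kappa L\ell\})\le C\kappa r^d(e^{-\ell/4}+a_0e^{-L'\ell}).
\]
Using \eqref{cheb} with $h=\kappa L\ell$, we obtain \eqref{step1}.

\smallskip\noindent\textbf{Passing to smaller scales.} Let $\gamma_0,\kappa_0,\ell_0$ be the values at $(x_0,r)$, and fix $x\in B_{2r}(x_0)$. For $s\ge t$, evaluate $\gamma,\kappa,m,\ell$ at $(x,e^{-s})$ and put
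\[
Q(s)=\kappa_0\ell_0+\gamma-\gamma_0,\qquad a(s)=\eta\kappa_0^2\ell_0+\int_t^s\kappa^2m .
\]
By \eqref{mon}, $\kappa^2(1+E(x,4e^{-s}))\le Ca$. Suppose that $m\le1$ and $a\le2\eta\kappa Q$ on $[t,s)$. Then \eqref{mean} and $Q'\ge\kappa$ give $\kappa\ell\ge Q/2$. We fix $L$ large and then $\eta$ small. By \eqref{step1}, on $[t,s]$ we have
\[
m\le C\eta,\qquad a'\le\frac{C\kappa a}{LQ}\le\frac{aQ'}{2Q}.
\]
Since $Q(t)\le\gamma_0$, we have $Q/Q(t)\ge\gamma/\gamma_0$. As $\beta\le3/2$, it follows that
\[
a\le\eta\kappa_0Q\,(Q(t)/Q)^{1/2}\le\eta\kappa_0Q\,(\gamma_0/\gamma)^{1/2}\le\eta\kappa Q .
\]
By continuity these bounds hold for all $s\ge t$. In particular $\ell(x,\rho)\ge\ell_0/2\ge1/(2\eta)$ for all $x\in B_{2r}(x_0)$ and $\rho\le r$.

\smallskip\noindent\textbf{Conclusion.} It suffices to show that $u\le\gamma(r/4)$ in $B_r(x_0)$. Otherwise $u(x)=\gamma(\rho)$ for some $x\in B_r(x_0)$ and $\rho<r/4$. If $u>\gamma(\rho/2)$ at a point of $B_\rho(x)$, move to that point and repeat. The process stays in $B_{3r/2}(x_0)$, and it stops because $u$ is bounded there. At the last point, $u(x)=\gamma(\rho)$ and $\rho^2\phi(u)\le C\kappa(\rho)$ in $B_\rho(x)$. Then $\ell(x,\rho)\le C$ by \eqref{mean}, which is impossible for small $\eta$.
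\end{proof}

\begin{lemma}\label{lem:height}
There is $\beta_1>1$ with the following property. Let $\beta\le\beta_1$, and assume that $a_0:=1+E(x,r)$ satisfies $(1+a_0/t)^{\beta-1}\le2$. Then for some $\rho\in(0,r/2]$,
\[
\int_{B_\rho(x)}(u-u_r(x))^+d\mu\le Ca_0\kappa(r)\,\mu(B_\rho(x)).
\]
\end{lemma}

\begin{proof}
Let $\epsilon>0$ be small and $T=a_0/\epsilon$. By \eqref{N4}, $\kappa(r)\le4\kappa(re^{-T})$ if $\beta_1-1$ is small in terms of $\epsilon$. Let $\rho$ be the largest radius in $[re^{-T},r/2]$ with $m(x,\rho)\ge\epsilon$, and let $\rho=re^{-T}$ if there is none. By \eqref{mean} and \eqref{mon},
\[
u_\rho(x)-u_r(x)\le Ca_0\kappa(r),\qquad E(x,\sigma)\le Ca_0\quad(\rho\le\sigma\le r),
\]
with $C$ independent of $\epsilon$.

If $m(x,\rho)\ge\epsilon$, the claim follows from \eqref{ent}. Otherwise $\ell(x,\rho)\ge T-Ca_0$, and we fix $\epsilon$ so that Proposition \ref{prop:eta} applies at $(x,\rho)$. It gives $u(x)\le u_\rho(x)+C\kappa(r)$, so every sufficiently small radius has the required property.
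\end{proof}

\subsection{Concentrating sequences}

\begin{definition}
Let $f_k$ satisfy $(f_{\beta_k})$, let $u_k\ge1$ solve $-\Delta u_k=f_k(u_k)$, and let $r_k=e^{-t_k}$ and $D_k\to\infty$. Put $w_k(x)=(u_k(r_kx)-\gamma(r_k))/\kappa(r_k)$. We call $(w_k)$ a \emph{concentrating sequence} in an open set $W$ if
\begin{equation}\label{C1}
\varpi_{f_k}(\sqrt{r_k})\to0,\qquad(\beta_k-1)\log(2+D_k/t_k)\to0,
\end{equation}
if $\nabla w_k$ is bounded in $L^1_{\rm loc}(W)$, and if the measures
\[
\nu_k=\frac{|\nabla w_k|^2}{2D_k}\,dx,\qquad\mu_k=q_{r_k}(w_k)\,dx
\]
converge weakly in $W$ to Radon measures $\nu$ and $\mu_\infty$. We write $m_k(x,\rho)$ for $m(r_kx,r_k\rho)$, and likewise $E_k$, $\mathcal O_k$, $\ell_k$.
\end{definition}

By a \emph{stationary varifold} we mean a stationary rectifiable $d$-varifold with real multiplicity \cite{Si}. We identify it with its weight $\nu=\Theta\,\Hd\llcorner\Sigma$. Here $\Theta(x)$ is the limit as $\rho\to0$ of the nondecreasing ratio $\Theta(x,\rho)=\nu(B_\rho(x))/\omega_d\rho^d$, and $\Sigma=\{\Theta>0\}$.

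We use the following theorem of Ambrosio and Soner \cite[Theorem 3.8]{AS}. Let $\nu$ be a Radon measure, and let $P$ be a field of symmetric matrices with $-I\le P\le I$, $\operatorname{tr}P=d$ and $\operatorname{div}(P\nu)=0$. Then $\Theta(x,\rho)$ is nondecreasing in $\rho$. If moreover $\Theta>0$ $\nu$-a.e., then $\nu$ is a stationary varifold.

\begin{lemma}\label{lem:var}
For every concentrating sequence, $\nu$ is a stationary varifold and $\mu_\infty\ge c\,\Hd\llcorner\Sigma$, with $c=c(N)>0$.
\end{lemma}

\begin{proof}
The tensor $(\frac12|\nabla u|^2-F(u))I-\nabla u\otimes\nabla u$ is divergence free. After rescaling and dividing by $D_k$, the term with $F$ tends to zero by \eqref{poh}. In the limit we get a field $P$ as above.

Let $B_{4\rho}(x)\subset W$, and let $c_k$ be the mean of $w_k$ over $B_\rho(x)$. The functions $(w_k-c_k)/\sqrt{D_k}$ are bounded in $H^1(B_\rho(x))$ and tend to zero in $L^1$, hence in $L^2$. Testing the equation with a cutoff times $w_k-c_k$ gives
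\[
2D_k\,\nu_k(B_{\rho/2}(x))\le\int_{B_\rho(x)}(w_k-c_k)^+d\mu_k+o(D_k).
\]
By \eqref{C1}, Lemma \ref{lem:height} applies at every point of $B_\rho(x)$, with radius $\rho$. Besicovitch's covering theorem then bounds the integral by $C(1+E_k(x,2\rho))\mu_k(B_{2\rho}(x))$. Hence
\[
\nu(B_{\rho/2}(x))\le C(N)\,\Theta(x,3\rho)\,\mu_\infty(B_{3\rho}(x)).
\]
At points of $\Sigma$ this bounds the lower $d$-density of $\mu_\infty$ from below, so $\mu_\infty\ge c\,\Hd\llcorner\Sigma$. Covering by small balls of equal radius, we also see that $\nu$ vanishes on every compact set on which $\Theta(\cdot,\rho)\to0$ uniformly. By Egorov's theorem, $\Theta>0$ $\nu$-a.e.
\end{proof}

\subsection{The density gap}
Let $\theta_*=\theta_*(N)\in(0,\infty]$ be the largest constant such that $\mu_\infty\ge\theta_*\Hd\llcorner\Sigma$ for all concentrating sequences.

\begin{proposition}\label{prop:gap}
We have $\theta_*>4\pi$.
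\end{proposition}

\begin{proof}
Suppose that $\theta_*\le4\pi$. Write $x=(y,z)\in\R^2\times\R^d$, and call the planes $\{y=\text{const}\}$ horizontal.

\smallskip\noindent\textbf{An extremal sequence.} There are concentrating sequences for which $d\mu_\infty/d(\Hd\llcorner\Sigma)$ is arbitrarily close to $\theta_*$ on a set of positive measure. Blow up at a typical point of this set, rotate, and take a diagonal sequence. We obtain a concentrating sequence in $B_{20}$ with
\[
\nu=\Hd\llcorner\{y=0\},\qquad\mu_\infty=\theta_*\nu,\qquad \mathcal O_k(0,20)\le C .
\]
The last bound follows from \eqref{osc}, since the mass has density at most $5\pi$ at the blow-up points.

Choose $\Lambda_k\to\infty$ with $\Lambda_k\ge D_k/t_k$ and $\Lambda_k^{\beta_k-1}\to1$. Define $\rho_k^*$ by $r_k\rho_k^*=r_k^{\Lambda_k^3}$. By \eqref{N4}, $\kappa(r_k\rho)/\kappa(r_k)\to1$ uniformly for $\rho_k^*\le\rho\le20$. Let $\mu_k'$ be the part of $\mu_k$ on which $u_k>\gamma(r_k\rho_k^*)/2$. By \eqref{ent},
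\[
\mu_k'(B_5)\le CD_k/(\Lambda_k^3t_k)\le C\Lambda_k^{-2}.
\]
So $\mu_k+\Lambda_k\mu_k'$ also converges to $\mu_\infty$ in $B_5$.

\smallskip\noindent\textbf{A good slice.} Restrict $\mu_k+\Lambda_k\mu_k'$ to $\{|y|<2,\ |z|<3\}$, and let $h_k(z)$ be the density of its projection on $\R^d$. Let $v_k$ be the Newtonian potential of $(h_k-\theta_*)\mathbf 1_{\{|z|<3\}}$, so that $\Delta v_k=h_k-\theta_*$ in that ball. Then $v_k\to0$ in $L^1_{\rm loc}$. Since $\Delta v_k\ge-\theta_*$, the mean value inequality gives $\limsup_k\max_{|z|\le2}v_k\le0$.

Consequently, if $\epsilon_k\to0$ slowly enough, $v_k-\epsilon_k|z|^2/(2d)$ attains its maximum over $\{|z|\le2\}$ at points $z_k\to0$. Let $H_k(\sigma)$ be the mean of $h_k$ over $\{|z-z_k|<\sigma\}$. Comparing the maximum with the spherical means around $z_k$, we find
\begin{equation}\label{slice}
\int_0^\rho H_k(\sigma)\,\sigma\,d\sigma\le(\theta_*+\epsilon_k)\frac{\rho^2}2\qquad(\rho\le1).
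\end{equation}
Thus $H_k\le C$ on $(0,1/2]$. An integration by parts gives
\begin{equation}\label{slice2}
\int_\rho^{R\rho}H_k(\sigma)\frac{d\sigma}\sigma\le(\theta_*+\epsilon_k)\Big(\frac12+\log R\Big)\qquad(\rho\le R\rho\le1).
\end{equation}

Let $x$ belong to the slice $S_k=\{|y|\le1,\ z=z_k\}$, and let $\rho_k^*\le\rho\le1$. Then $m_k(x,\rho)\le(1+o(1))H_k(\rho)$, and so $\mathcal O_k(x,\rho)\le C_1$ by \eqref{osc}. Moreover $\mu_k'(B_\rho(x))\le C\rho^d/\Lambda_k$. Estimating $\mu_k-\mu_k'$ by \eqref{N2}, we get
\begin{equation}\label{horizon}
\sup_{x\in S_k}m_k(x,R\rho_k^*)\to0\qquad\text{for every }R\ge1.
\end{equation}

\smallskip\noindent\textbf{Following the energy along the slice.} Fix $\delta>0$ small and $C_2$ large in terms of $C_1$. A \emph{chain} is a list of points $x^0=(0,z_k),x^1,\dots,x^J$ in $S_k$, with $2^{-J}\ge\rho_k^*$, such that for all $j$
\[
|x^{j+1}-x^j|\le\delta2^{-j},\qquad E_k(x^j,2^{-j})\ge C_2,\qquad E_k(x^j,9\cdot2^{-j})\le\Big(1+\frac{\delta^2}4\Big)E_k(x^j,2^{-j}).
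\]
A constant list of any fixed length is a chain for large $k$. Take a chain of maximal length, with last point $x_k$ and last radius $\rho_k$. Then $\rho_k\to0$. We claim that $D_k':=E_k(x_k,\rho_k)$ is bounded.

Suppose that $D_k'\to\infty$ along a subsequence. Since $|x_k-x^j|\le2\delta2^{-j}$,
\begin{equation}\label{chain}
E_k\big(x_k,(9-2\delta)2^{-j}\big)\le(1+C\delta)\,E_k\big(x_k,(1+2\delta)2^{-j}\big).
\end{equation}
Hence $E_k(x_k,R\rho_k)\le C_RD_k'$ for each $R$. Also $D_k'\le C(D_k+|\log\rho_k|)$ by \eqref{mon}, so \eqref{C1} holds at the new scale. Rescaling around $(x_k,\rho_k)$ therefore gives, along a subsequence, a concentrating sequence in $\R^N$.

Its varifold $\nu'=\Theta'\Hd\llcorner\Sigma'$ is nonzero. By Lemma \ref{lem:var} its limit mass is nonzero too, so $\rho_k/\rho_k^*\to\infty$ by \eqref{horizon}. From \eqref{chain} and monotonicity, $\Theta'(0,2R)\le(1+C\delta)\Theta'(0,R)$ for $R\ge2$. The definition of $\theta_*$, \eqref{slice} and Fatou's lemma give
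\begin{equation}\label{size}
\int_0^R\frac{\Hd(\Sigma'\cap\{|z|<\sigma\})}{\omega_d\sigma^d}\,\sigma\,d\sigma\le\frac{R^2}2\qquad(R>0).
\end{equation}

By Proposition \ref{prop:rigid}, $\nu'$ is a plane with constant multiplicity. By \eqref{size} the plane is horizontal, say $\{y=y_0\}$. The inequality $\Theta'(0,9)\le(1+\delta^2/4)\Theta'(0,1)$ forces $|y_0|<\delta$. But then the point $x_k+\rho_k(y_0,0)$ extends the chain for large $k$. This contradicts maximality and proves the claim.

\smallskip\noindent\textbf{Too much mass on the slice.} Let $\rho_k'=9\rho_k/8$, so that $E_k(x_k,8\rho_k')$ is bounded. If $\ell_k(x_k,\rho_k')$ were unbounded, Proposition \ref{prop:eta} and the interior gradient estimate would give $D_k'\le CC_1^2<C_2$ for some large $k$. So it is bounded.

Now we use $\theta_*\le4\pi$. By \eqref{mean}, \eqref{N1} and \eqref{slice2}, for every $R\ge2$,
\[
\limsup_k\ell_k(x_k,R\rho_k)\le C+\Big(\frac{\theta_*}{2\pi}-2\Big)\log R\le C,
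\]
with $C$ independent of $R$. Since $\Delta u_k\le C_0$ and $\mathcal O_k\le C_1$, the mean value inequality gives the pointwise bound $u_k\ge\gamma-C\kappa$ on the corresponding ball, with $\gamma$ and $\kappa$ evaluated at its radius.

By \eqref{N1} and \eqref{N2}, the density of $\mu_k$ is then at least $c(R\rho_k)^{-2}$ on all of $B_{R\rho_k}(x_k)$ for large $k$, with $c>0$ independent of $R$. Take $R=2,4,\dots,2^n$, and integrate over $\{|z-z_k|<\rho_k\}$ and over dyadic rings in $y$. We obtain $\liminf_kH_k(\rho_k)\ge cn$ for every $n$. This contradicts $H_k\le C$.
\end{proof}

\begin{corollary}\label{cor:gap}
There are $\theta_1>4\pi$, $R\ge2$ and $\delta\in(0,1/2)$ with the following property. For all $K_1,\Lambda$ there are $\epsilon>0$ and $D_1$ such that the conditions
\begin{gather*}
\beta-1+\varpi_f(\sqrt r)\le\epsilon,\qquad \mathcal O(x,2Rr)\le K_1,\\
D_1\le E(x,r)\le\Lambda t,\qquad E(x,Rr)\le(1+\delta)E(x,r)
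\end{gather*}
imply $m(x,(1+\delta)r)\ge\theta_1$.
\end{corollary}

\begin{proof}
Choose the constants so that $4\pi<\theta_1<\theta_*(1-1/R)^d(1+\delta)^{-d-1}$. Counterexamples with $\epsilon\to0$ and $D_1\to\infty$ give a concentrating sequence in $B_R$ with
\[
\nu(\overline B_1)\ge\omega_d,\qquad\Theta(0,R)\le1+\delta,\qquad\mu_\infty(\overline B_1)\le\theta_1\omega_d(1+\delta)^d .
\]
By monotonicity, $\Theta\le(1+\delta)(1-1/R)^{-d}$ on $\overline B_1$. So $\Hd(\Sigma\cap\overline B_1)\ge\omega_d(1-1/R)^d/(1+\delta)$, which contradicts $\mu_\infty\ge\theta_*\Hd\llcorner\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We fix large constants $K$, $K_1$, $D_0$ in this order, and then $\beta_*$ close to $1$, with $(2K)^{\beta_*-1}\le2$. They depend only on $N$. All radii are then taken small in terms of $f$. Call $(x,r)$ \emph{bad} if $E(x,\rho)>D_0$ for all $\rho\in[r^K,r]$.

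\smallskip\noindent\textbf{The estimate in the absence of bad pairs.} Suppose that $(y,r)$ is not bad for any $y\in B_{2r}(x)$. At each such $y$, apply Lemma \ref{lem:height} with a radius in $[r^K,r]$ at which $E\le D_0$. By \eqref{mean} and Besicovitch's theorem,
\begin{equation}\label{tail}
\int_{B_{2r}(x)}\big(u-2\gamma(r^K)\big)^+d\mu\le CD_0\,\kappa(r)\,\mu(B_{3r}(x)).
\end{equation}
For $t\ge D_0$ this gives $\int_{B_{2r}(x)}u\,d\mu\le CKt\kappa\,\mu(B_{3r}(x))$.

Let $U$ be the Green potential of $\mu$ in $B_{2r}(x)$. Then $U\le u+C_0r^2$ and $\int|\nabla U|^2=\int U\,d\mu$. Since $u-U$ has constant Laplacian, $r|\nabla(u-U)|\le C\kappa\,\mathcal O(x,4r)$ in $B_r(x)$. With \eqref{mO} we get
\begin{equation}\label{Ebound}
E(x,r)\le CKt\,\mathcal O(x,4r)+C\mathcal O(x,4r)^2\le CKt^2 .
\end{equation}

\smallskip\noindent\textbf{There are no bad pairs.} Suppose that $(x,r)$ is bad, with $r$ small and $B_{20r}(x)\subset\Omega$. If there is a bad pair $(y,\rho)$ with $y\in B_r(x)$ and $\rho\le r/2$, pass to it and repeat. The process stops, because $E(\cdot,\rho)\to0$ locally uniformly as $\rho\to0$. So we may assume that there is no such pair. Then \eqref{Ebound} holds at $(x,\rho)$ for every $\rho\le r/2$.

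We regard all quantities at $(x,e^{-s})$ as functions of $s\in[t,Kt]$. On this interval $\kappa(r)/2\le\kappa\le\kappa(r)$. By \eqref{mean}, \eqref{N1}, \eqref{mO} and \eqref{osc}, as $t\to\infty$,
\begin{equation}\label{total}
\int_t^{Kt}m\,ds\le2\pi\frac{\gamma(r^K)}{\kappa(r^K)}+C=(4\pi\beta+o(1))Kt,\qquad\int_t^{Kt}\mathcal O\,ds\le CKt .
\end{equation}
Let $R$ and $\delta$ be as in Corollary \ref{cor:gap}. Then $\mathcal O(x,2Re^{-s})\le K_1$ outside a set of measure at most $C+CKt/K_1$. Where this bound holds, \eqref{Ebound} gives $E\le\Lambda s$, with $\Lambda=CKK_1$ independent of $D_0$.

Next put
\[
\Psi(s)=\log\max\big\{(\kappa^2E-\mathsf F)/\kappa(r)^2,\ D_0/8\big\}.
\]
By \eqref{poh}, $\Psi'\le C(m+1)/D_0$. By \eqref{Ebound}, $\Psi(t+1)\le C\log t$. So the total variation of $\Psi$ on $[t+1,Kt]$ is at most $C\log t+CKt/D_0$.

Where $\mathcal O(x,2Re^{-s})\le K_1$, we have $\mathsf F\le C(K_1/D_0)\kappa^2E$ at both radii $e^{-s}$ and $Re^{-s}$. At such $s$, and for large $D_0$, the inequality $E(x,Re^{-s})>(1+\delta)E(x,e^{-s})$ implies $\Psi(s-\log R)-\Psi(s)\ge\delta/2$. This happens on a set of measure at most $C\log t+CKt/D_0$.

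At all remaining $s$, Corollary \ref{cor:gap} applies, provided $D_0\ge D_1$ and $\beta_*-1<\epsilon/2$. Comparing with \eqref{total}, we find
\[
\theta_1\Big(1-\frac1K-\frac C{K_1}-\frac C{D_0}\Big)\le4\pi\beta+o(1).
\]
Since $\theta_1>4\pi$, this is false for large $K$, $K_1$, $D_0$, for $\beta_*$ close to $1$, and for $t$ large in terms of $f$.

\smallskip\noindent\textbf{Conclusion.} We now know that \eqref{tail} and \eqref{Ebound} hold whenever $r$ is small and $B_{30r}(x)\subset\Omega$. Since $\kappa^2t^2\le Ct^{2/\beta}$, a covering argument gives \eqref{est}.

If $\beta>1$, then $\kappa(r)\to0$. By \eqref{tail} and \eqref{mO}, the functions $u\phi(u)$ are locally equi-integrable. So any sequence of solutions has a subsequence with $u_k\rightharpoonup u$ in $H^1_{\rm loc}$, and with $f(u_k)\to f(u)$ and $u_kf(u_k)\to uf(u)$ in $L^1_{\rm loc}$. Let $\zeta$ be a cutoff. Testing the equations with $\zeta u_k$ and, after truncation, with $\zeta u$, we get $\int\zeta|\nabla u_k|^2\to\int\zeta|\nabla u|^2$. Hence the convergence is strong. \qed

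\section{Infinitely many solutions in the annulus}\label{sec:B}

The notation of this section is independent of that of Section \ref{sec:A}. We fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{Periodic solutions of the Liouville equation}
Let $\T=\R/2\pi\mathbb Z$ with its probability measure, and let $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $Y$ be the Banach space of functions $\varrho(y,\tau)$ on $\R^2\times\T$, even in $\tau$, such that $\langle y\rangle^{9/4}\varrho$ has finite $C^{0,1/8}$ norm. Put $\m(\varrho)=\int\varrho$.

For $\omega>0$, let $\G_\omega\varrho$ be the solution of
\[
-(\Delta_y+\omega^2\partial_\tau^2)\G_\omega\varrho=\varrho,\qquad \mathcal R\varrho:=\G_\omega\varrho+\frac{\m(\varrho)}{2\pi}\log|y|\to0\quad\text{as }|y|\to\infty .
\]
On the $\tau$-mean of $\varrho$, the operator $\G_\omega$ is the logarithmic potential. On the rest, it is a convolution with an exponentially decaying kernel. Hence, for $\|\varrho\|_Y\le1$, the function $\G_\omega\varrho$ is locally bounded in $C^2$, and for $|y|\ge1$
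\begin{equation}\label{Gest}
|\mathcal R\varrho|+|y||\nabla_y\mathcal R\varrho|\le C|y|^{-1/4},\qquad|\partial_\tau\G_\omega\varrho|+|\partial_\tau^2\G_\omega\varrho|\le C|y|^{-9/4}.
\end{equation}
The dependence on $\omega$ is smooth. Let $\G_\omega^0\varrho$ be $\G_\omega\varrho$ minus its $\tau$-mean at $y=0$.

\begin{proposition}\label{prop:profile}
There is $\beta^*\in[3/2,2)$ such that, for each $\beta\in(\beta^*,2)$, there is $\omega>0$ for which the map
\[
\Phi(\varrho)=8\exp\Big(\frac{4\pi\beta}{\m(\varrho)}\,\G_\omega^0\varrho\Big)
\]
has a fixed point $\varrho_*=e^U\in Y$, radial in $y$, with $\m(\varrho_*)=4\pi\beta$. The operator $D\Phi(\varrho_*)$ is compact. The functions $Z_i=\chi(|y|)\partial_{y_i}U$, $i=1,2$, span a complement of the range of $I-D\Phi(\varrho_*)$.
\end{proposition}

\begin{proof}
\textbf{Bifurcation.} Let $\mathcal F(\varrho,\omega)=\varrho-8\exp(\G_\omega^0\varrho)$ and $\varrho_0=8\langle y\rangle^{-4}$. Then $\mathcal F(\varrho_0,\omega)=0$ for all $\omega$. Near $\varrho_0$, the exponentials in $\mathcal F$ and $\Phi$ are $O(\langle y\rangle^{-3})$ together with their gradients. So they define smooth maps into $Y$ with compact derivatives.

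Let $-\omega_0^2<0$ be the lowest eigenvalue of $-\Delta_y-\varrho_0$ in $L^2(\R^2)$, and let $\varphi>0$ be its radial eigenfunction. The kernel of $D_\varrho\mathcal F(\varrho_0,\omega_0)$ consists of the functions $\varrho_0w$ such that
\[
-(\Delta_y+\omega_0^2\partial_\tau^2)w=\varrho_0w,
\]
where $w$ grows at most logarithmically and has zero $\tau$-mean at $y=0$. The nonzero Fourier modes in $\tau$ give only $\varphi\cos\tau$. In the zero mode, the radial part vanishes by uniqueness for the ordinary differential equation. The remaining part is a combination of $\partial_{y_i}\log\varrho_0$, by the classical nondegeneracy of the planar bubble.

So on radial functions the kernel is spanned by $e=\varrho_0\varphi\cos\tau$, and the range is annihilated by $\varphi\cos\tau$. Moreover
\[
\int\partial_\omega D_\varrho\mathcal F(\varrho_0,\omega_0)[e]\,\varphi\cos\tau=2\omega_0\int\varphi^2\cos^2\tau\ne0 .
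\]
The Crandall--Rabinowitz theorem \cite{CR} gives a smooth curve of radial zeros $(\varrho_\sigma,\omega_\sigma)$ of $\mathcal F$, with $\varrho_\sigma=\varrho_0+\sigma e+O(\sigma^2)$. It comes from the implicit function theorem applied to $\sigma^{-1}\mathcal F(\varrho_0+\sigma(e+h),\omega)$. Hence, for small $\sigma\ne0$, the radial kernel of $D_{(\varrho,\omega)}\mathcal F(\varrho_\sigma,\omega_\sigma)$ is the tangent line of the curve.

\smallskip\noindent\textbf{The mass.} The function $U=\log\varrho_\sigma$ solves $-(\Delta_y+\omega_\sigma^2\partial_\tau^2)U=e^U$. Multiply by $y\cdot\nabla_yU$, integrate, and use \eqref{Gest}. With $\m_\sigma=\m(\varrho_\sigma)$ we obtain
\[
\omega_\sigma^2\int U_\tau^2=\frac{\m_\sigma(8\pi-\m_\sigma)}{4\pi}.
\]
Hence $\m_\sigma=8\pi-c\sigma^2+O(\sigma^3)$ with $c>0$, and $d\m_\sigma/d\sigma<0$ for small $\sigma>0$. For $\beta<2$ close to $2$, choose $\sigma>0$ with $\m_\sigma=4\pi\beta$. Put $\varrho_*=\varrho_\sigma$ and $\omega=\omega_\sigma$.

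\smallskip\noindent\textbf{Nondegeneracy.} Let $h=D\Phi(\varrho_*)h$ be radial. Put $c=\m(h)/(4\pi\beta)$ and $w=h/\varrho_*-c$. Then $w$ solves the linearized Liouville equation, $\int\varrho_*w=0$, and the $\tau$-mean of $w$ at $y=0$ is $-c$.

The dilations $U(sy,\tau)+2\log s$ are solutions with frequency $s\omega$ and the same mass. Their generator is $Z=2+y\cdot\nabla_yU$. Therefore $(\varrho_*(w+cZ/2),\,c\omega/2)$ belongs to the radial kernel of $D_{(\varrho,\omega)}\mathcal F$, and it has zero mass. Since $d\m_\sigma/d\sigma\ne0$, it vanishes. So $c=0$ and $h=0$.

On functions with zero mean over the circles $\{|y|=\text{const}\}$, we have $I-D\Phi(\varrho_*)=D_\varrho\mathcal F(\varrho_*,\omega)$. By comparison with $\sigma=0$, its kernel there has dimension at most two. The range of $I-D\Phi(\varrho_*)$ thus has codimension at most two. It is annihilated by $\partial_{y_1}U$ and $\partial_{y_2}U$, and the matrix $(\int Z_i\,\partial_{y_j}U)$ is a positive multiple of the identity. The claim follows.
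\end{proof}

\subsection{Change of variables and ansatz}
Fix $\beta\in(\beta^*,2)$. Let $g(s)=s^{\beta-1}(e^{s^\beta}-1)$ for $s>0$, and $g(s)=0$ otherwise. Write $x'=\xi_1e^{i\vartheta}$, and put $\xi_2=|x''|$ if $N\ge4$ and $\xi_2=x_3$ if $N=3$. We consider functions of $\xi=(\xi_1,\xi_2)$ and $\tau=k\vartheta\in\T$ that are even in $\tau$. For them,
\[
\Delta=\Delta_\xi+\nabla\log a\cdot\nabla_\xi+k^2\xi_1^{-2}\partial_\tau^2,\qquad a(\xi)=\xi_1\xi_2^{N-3}.
\]

For $\zeta=(b,\alpha)$, define the planar vector field
\[
V(\zeta)=\nabla\log a(R_0e^{i\alpha})-e^{i\alpha}/b .
\]
Its radial and angular components are $(N-2)/R_0-1/b$ and $((N-3)\cot\alpha-\tan\alpha)/R_0$, with the cotangent absent if $N=3$. So $V$ has a nondegenerate zero $\zeta_0$, given by $b=R_0/(N-2)$ and $\tan\alpha=\sqrt{N-3}$. Let $J=DV(\zeta_0)$. Fix a small closed disc $\mathcal B$ centred at $\zeta_0$ such that
\begin{equation}\label{deg}
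J^{-1}V(\zeta)\cdot(\zeta-\zeta_0)>0\quad\text{on }\partial\mathcal B .
\end{equation}

For $\zeta\in\mathcal B$ put
\begin{gather*}
t=\log k,\qquad\delta=b/t,\qquad p=(R_0+\delta)e^{i\alpha},\qquad\eps=\omega p_1/k,\\
y=(\xi-p)/\eps,\qquad r=|\xi-p|,\qquad\hat r=r+\eps .
\end{gather*}
With $p^*=R_0^2p/|p|^2$, the function
\[
G(\xi)=\log\frac{|p|\,|\xi-p^*|}{R_0\,|\xi-p|}
\]
vanishes for $|\xi|=R_0$. In the region $|\xi|\ge R_0$, it satisfies $G=\log(\delta/r)+O(1)$ for $r\le\delta$, and $G+r|\nabla G|\le C\delta/r$ for $\delta\le r\le1$.

Fix a small $r_1>0$. For $\varrho\in Y$ with $\m=\m(\varrho)$, define
\[
P\varrho=\frac{\m}{2\pi}\,\chi(r/r_1)\,G(\xi)+\chi(t^2r)\,\mathcal R\varrho(y,\tau).
\]
The logarithmic singularities cancel. So $P\varrho$ is $C^2$, and it vanishes on $\partial A$. For bounded $\varrho$, as $k\to\infty$,
\begin{equation}\label{err}
\mathcal E:=(-\Delta+\lambda)P\varrho-\chi(t^2r)\eps^{-2}\varrho=o(1)\,\hat r^{-3/2},
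\end{equation}
and $\mathcal E$ is supported in $\{r\le2r_1\}$. Indeed, the lower order terms are $O(\delta^{1/2}\hat r^{-3/2})$. The two cutoffs contribute $O(\delta)$ and $O(t^5\eps^{1/4})$. Replacing $\xi_1^{-2}$ by $p_1^{-2}$ costs $O(r\eps^{-2}\langle y\rangle^{-9/4})=O(1/\hat r)$, on the set $\{r\le2t^{-2}\}$.

Let $W(x)=e^{-\sqrt\lambda|x|/2}$. Let $X$ be the space of functions $\psi$ on $\overline A$ that have the above symmetries and vanish on $\partial A$, with norm $\sup|\psi|/W+[\psi]_{C^{0,1/4}}$. For a small fixed $\eta>0$, let
\[
\mathcal C=\{(\varrho,\psi,\zeta):\ \|\varrho-\varrho_*\|_Y\le\eta,\ \|\psi\|_X\le1,\ \zeta\in\mathcal B\}.
\]
Given a point of $\mathcal C$, put $v=P\varrho+\psi$, and let $M$ be the $\tau$-mean of $v$ at $\xi=p$. Define the large number $\gamma$ and the function $u$ by
\[
\eps^2Mg(\gamma)=8\gamma,\qquad u=\gamma v/M .
\]
Then $u$ solves the equation in \eqref{model} if
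\begin{equation}\label{veq}
(-\Delta+\lambda)v=\mathcal N:=\frac M\gamma g(u)=\frac8{\eps^2}\,\frac{g(u)}{g(\gamma)} .
\end{equation}
We split $\mathcal N=\eps^{-2}\Phi_k+\mathcal N_{\rm out}$, where $\Phi_k=\chi(r/\sqrt\eps)\,\eps^2\mathcal N$ is regarded as a function of $(y,\tau)$.

\begin{lemma}\label{lem:nonlin}
Uniformly on $\mathcal C$, as $k\to\infty$, the functions $\langle y\rangle^{5/2}\Phi_k$ are bounded in $C^{0,1/4}$, and
\[
\|\Phi_k-\Phi(\varrho)\|_Y\to0,\qquad\mathcal N_{\rm out}=o(1)\,\hat r^{-3/2}W^{3/2}.
\]
\end{lemma}

\begin{proof}
For $r\le\delta$ we have $v=\frac{\m}{2\pi}\log(\delta/\hat r)+O(1)$. Hence $M\sim\m t/2\pi$ and $\gamma^\beta\sim2t$. For bounded $y$ we have $v-M=\G_\omega^0\varrho+o(1)$. Since $\beta\gamma^\beta/M\to4\pi\beta/\m$, it follows that $\Phi_k\to\Phi(\varrho)$ locally uniformly.

Let $s=\log^+(\delta/\hat r)/\log(\delta/\eps)\in[0,1]$. For $r\le\delta$ we have $u/\gamma=s+O(1/t)$, and therefore
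\[
(u^+)^\beta=\gamma^\beta s^\beta+O(1)\le\gamma^\beta s^{3/2}+O(1).
\]

If $r\le2\sqrt\eps$, then $s\ge1/2-o(1)$, so $1-s^{3/2}\ge1.28\,(1-s)$. As $\gamma^\beta(1-s)=(2+o(1))\log(1+|y|)$, we get $\Phi_k\le C\langle y\rangle^{-5/2}$. In this region $\log g(u)$ is a uniformly Lipschitz function of $v$, which gives the H\"older bound. The convergence in $Y$ follows by interpolation.

If $\sqrt\eps\le r\le\delta$, then $s\le1/2$, so $(u^+)^\beta\le1.45\log(\delta/r)+C$. Since $g(u)\le Cue^{u^\beta}$ for $u>0$, we get $\mathcal N\le C(\delta/r)^{3/2}$.

If $r\ge\delta$, then $|v|\le CW$. Since $\gamma/M\to0$ and $g(u)\le Cu^2$ for small $u$, we get $\mathcal N=o(1)W^2$.
\end{proof}

\subsection{The fixed point argument}
By Proposition \ref{prop:profile}, there are bounded linear maps $S:Y\to Y$ and $c:Y\to\R^2$ such that
\[
(I-D\Phi(\varrho_*))Sh=h+c_1(h)Z_1+c_2(h)Z_2 .
\]
Given $(\varrho,\psi,\zeta)\in\mathcal C$, put $h=\Phi_k-\varrho_*-D\Phi(\varrho_*)(\varrho-\varrho_*)$. By Lemma \ref{lem:nonlin},
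\begin{equation}\label{hsmall}
\|h\|_Y\le C\|\varrho-\varrho_*\|_Y^2+o(1).
\end{equation}

Let $\tilde\psi\in H^1_0(A)$ solve $(-\Delta+\lambda)\tilde\psi=\mathcal N_{\rm out}-\mathcal E$. The Green function of $A$ is bounded by the fundamental solution of $-\Delta+\lambda$, and its gradient is $O(|x-\bar x|^{1-N})$ near the pole $\bar x$. Moreover $r$ is the distance from a compact submanifold of codimension two. So \eqref{err} and Lemma \ref{lem:nonlin} give
\begin{equation}\label{psi}
|\tilde\psi|\le o(1)W^{3/2},\qquad|\nabla\tilde\psi|\le o(1)(1+\hat r^{-1/2}),\qquad[\tilde\psi]_{C^{0,1/2}}=o(1).
\end{equation}

Let $\Pi$ be the nearest point projection onto $\mathcal B$, and consider the map
\[
(\varrho,\psi,\zeta)\longmapsto\big(\varrho_*+Sh,\ \tilde\psi,\ \Pi(\zeta+J^{-1}c(h))\big).
\]
For small $\eta$ and large $k$, it maps the closed convex set $\mathcal C$ continuously into itself. Its image is precompact, by Lemma \ref{lem:nonlin}, \eqref{psi} and the compactness of $D\Phi(\varrho_*)$. By Schauder's theorem it has a fixed point.

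At the fixed point, $\varrho=\Phi_k+\sum c_iZ_i$, and this function is supported where $\chi(t^2r)=1$. Therefore
\begin{equation}\label{mult}
(-\Delta+\lambda)v=\mathcal N+\eps^{-2}(c_1Z_1+c_2Z_2).
\end{equation}
Furthermore, $\varrho\to\varrho_*$ in $Y$ by \eqref{hsmall}, and $\psi$ satisfies \eqref{psi}. In particular $\m/2\pi\to2\beta$.

\subsection{End of the proof of Theorem \ref{thm:B}}
We show that $c=0$. By \eqref{Gest} and \eqref{psi}, for $\eps\le r\le\delta/2$,
\begin{equation}\label{grad}
\nabla_\xi v=-\frac{\m}{2\pi}\frac{\xi-p}{r^2}+O\big(r^{-1}|y|^{-1/4}+\delta^{-1}+r^{-1/2}\big).
\end{equation}
For $r\le\eps$ we have $|\nabla_\xi v|\le C/\eps$. For $r\le\delta/2$ we also have $k|v_\tau|\le C\eps^{-1}\langle y\rangle^{-9/4}+C\hat r^{-1/2}$.

Multiply \eqref{mult} by $-\nabla_\xi v$, and integrate over $\{r<\delta/2\}\times\T$ with respect to $d\xi\,d\tau$. The terms are as follows.
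\begin{itemize}
\item The term with $\Delta_\xi v$ is a boundary integral. On $\{r=\delta/2\}$ we have $\nabla_\xi v=\frac{\m}{2\pi}\nabla G+o(\delta^{-1/2})$. So this term equals
\[
-2\pi\Big(\frac{\m}{2\pi}\Big)^2\frac{p-p^*}{|p-p^*|^2}+o(t)=-4\pi\beta^2t\,\frac{e^{i\alpha}}b+o(t).
\]
\item By \eqref{grad}, the term with $\nabla\log a\cdot\nabla_\xi v$ equals $4\pi\beta^2t\,\nabla\log a(p)+o(t)$.
\item The term with $v_{\tau\tau}$ equals $-\frac12\int k^2\xi_1^{-2}\nabla_\xi(v_\tau^2)$. A further integration by parts shows that it is $O(1)$.
\item The terms with $\lambda v$ and $\mathcal N$ are boundary integrals of bounded functions, so they are $O(\delta)$.
\item Since $\eps\nabla_\xi v\to\nabla_yU$ locally uniformly in $y$, the last term equals $-\eps^{-1}(c\int Z_1\partial_{y_1}U+o(|c|))$.
\end{itemize}
Altogether, for some constant $c_*>0$,
\[
c=-c_*\,\eps t\,\big(V(\zeta)+o(1)\big).
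\]

Suppose that $c\ne0$. Since $\zeta=\Pi(\zeta+J^{-1}c)$, the point $\zeta$ lies on $\partial\mathcal B$, and $J^{-1}c$ is a positive multiple of $\zeta-\zeta_0$. For large $k$ this contradicts \eqref{deg}. Hence $c=0$, and \eqref{veq} holds. By elliptic regularity and the maximum principle, $u_k:=u$ is a classical solution of \eqref{model}.

We have $\max v=M+O(1)$, so $\max u_k\sim\gamma\sim(2t)^{1/\beta}$. Away from $\Gamma$, we have $u_k=O(\gamma/M)\to0$. In particular the $u_k$ are nonradial, and infinitely many of them are pairwise noncongruent. By \eqref{grad} and the bounds for $r\ge\delta/2$,
\[
\int_A|\nabla u_k|^2\sim\Big(\frac\gamma M\Big)^2\frac{\m^2t}{2\pi}\,\mathcal H^{N-2}(\Gamma)\sim4\pi\gamma^{2-\beta}\mathcal H^{N-2}(\Gamma).
\]
Finally, take a ball of radius $\rho=\delta/4$ centred on $\{\xi=p\}$. By \eqref{grad}, the energy in this ball is at least a positive multiple of $\rho^{N-2}t^{(2-\beta)/\beta}$. Since $|\log\rho|\sim\log t$, the estimate \eqref{est} fails. \qed

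\appendix
\section{}

We keep the notation for varifolds of Section \ref{sec:A}, and we write $\nabla^\Sigma$ for the tangential gradient. The first lemma is a form of the isoperimetric inequality of Menne and Scharrer \cite{MS}.

\begin{lemma}\label{lem:FK}
Let $\nu$ be a stationary varifold in $\R^N$, and let $0\le\varphi\in C^1_c(\R^N)$. Then
\[
\int\varphi\,d\nu\le C\,\Hd(\Sigma\cap\{\varphi>0\})^{1/d}\int|\nabla^\Sigma\varphi|\,d\nu .
\]
\end{lemma}

\begin{proof}
Let $I=\int\varphi\,d\nu>0$, $a=\Hd(\Sigma\cap\{\varphi>0\})<\infty$ and $\omega_dr^d=6a$. The set $Q=\{\varphi\Theta\ge I/2a\}$ carries at least half of $I$. The weighted monotonicity formula \cite[\S18]{Si} reads
\[
\frac d{d\rho}\Big(\rho^{-d}\int_{B_\rho(x)}\varphi\,d\nu\Big)\ge-\rho^{-d}\int_{B_\rho(x)}|\nabla^\Sigma\varphi|\,d\nu .
\]
For each $x\in Q$ there is $\rho<r$ with $\int_{B_\rho(x)}\varphi\,d\nu\le r\int_{B_\rho(x)}|\nabla^\Sigma\varphi|\,d\nu$. Otherwise integration would give $\omega_dI/2a\le e\,r^{-d}I$, which is false. Now apply Besicovitch's theorem.
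\end{proof}

We also use Allard's strong constancy lemma \cite[1.(4)]{Al86}. Let $\varsigma_k\rightharpoonup\varsigma$ be nonnegative measures of bounded mass on a ball of $\R^d$. Suppose that $\nabla\varsigma_k=\operatorname{div}X_k+b_k$, where $X_k$ and $b_k$ are measures, $X_k\to0$ in total variation, and $b_k$ is bounded. Then $\varsigma_k\to\varsigma$ locally in total variation.

The next proof follows Allard's excess decay argument \cite{Al72}, with a bound on the size in place of a lower bound on the density.

\begin{proposition}\label{prop:rigid}
There is $\delta_0=\delta_0(N)>0$ with the following property. Let $\nu\ne0$ be a stationary varifold in $\R^N$, and put $S(\sigma)=\Hd(\Sigma\cap B_\sigma)/\omega_d\sigma^d$. Suppose that, for all large $R$,
\[
\Theta(0,2R)\le(1+\delta_0)\,\Theta(0,R),\qquad\int_0^RS(\sigma)\,\sigma\,d\sigma\le\frac{R^2}2 .
\]
Then $\nu$ is an affine plane with constant multiplicity.
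\end{proposition}

\begin{proof}
Define
\[
X(R)=\min_T\frac1{R^2\nu(B_R)}\int_{B_R}\operatorname{dist}(x,T)^2\,d\nu\le1,
\]
where $T$ ranges over the affine $d$-planes. Fix a small $\varkappa=\varkappa(N)$. We claim that $X(\varkappa R)\le X(R)/2$ for all large $R$, if $\delta_0$ is small. Then $X(R)\le2^{-j}$ for all $j$, so $X(R)=0$, and the constancy theorem concludes the proof.

If the claim fails, rescaling gives varifolds $\nu_k$ with $X_k(\varkappa)>X_k(1)/2$ such that, for every $R>0$,
\[
\Theta_k(0,R)\to1,\qquad\limsup_k\int_0^RS_k(\sigma)\,\sigma\,d\sigma\le R^2/2 .
\]

\smallskip\noindent\textbf{The limit is a plane.} By monotonicity, $\Theta_k\le1+o(1)$ locally uniformly. So $\liminf S_k(\sigma)\ge1$ for every $\sigma$. Since $\sigma^dS_k(\sigma)$ is nondecreasing, Fatou's lemma gives $S_k(\sigma)\to1$. Hence
\begin{equation}\label{one}
\int_{\Sigma_k\cap B_R}|\Theta_k-1|\,d\Hd\to0\qquad\text{for every }R.
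\end{equation}
By upper semicontinuity, a limit of $\nu_k$ has density at least $1$ on its support. Its density at infinity is $1$. So it is a cone about each point of its support, and hence a plane through $0$ with multiplicity one.

Thus $\epsilon_k^2:=X_k(1)\to0$, and $\epsilon_k>0$. After rotations, the optimal planes are $\{y=y_k\}$ with $y_k\to0$. Put $f_k=(y-y_k)/\epsilon_k$. Then $\int_{B_1}|f_k|^2d\nu_k\le C$. The Caccioppoli inequality gives
\[
\int_{B_{7/8}}|\nabla^{\Sigma_k}f_k|^2d\nu_k\le C,\qquad\int_{B_{7/8}}|P_k-P_0|^2d\nu_k\le C\epsilon_k^2,
\]
where $P_k$ and $P_0$ are the projections onto the tangent plane and onto $\{y=0\}$.

By \eqref{one}, $\Hd(\Sigma_k\cap B_1\cap\{|f_k|>L\})\le CL^{-2}+o(1)$. Apply Lemma \ref{lem:FK} to a cutoff times $(|f_k|-L)_+^2$. It shows that $|f_k|^2$ is uniformly integrable with respect to $\nu_k$ on $B_{3/4}$.

Consider the image of $\nu_k\llcorner\{|y|<1/4,\ |z|<1/2\}$ under $(z,f_k)$. Along a subsequence it converges, together with its second moments, to $dz\otimes\lambda_z$, where each $\lambda_z$ is a probability measure on $\R^2$.

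\smallskip\noindent\textbf{The blow-up is a graph.} Let $0\le\psi\in C_c^\infty(\R^2)$, and let $\varsigma_k$ be the projection of $\psi(f_k)\nu_k$ on $\{|z|<1/2\}$. Test stationarity with $\psi(f_k)\xi(z)$, where $\xi$ is horizontal. This gives
\[
\int\operatorname{div}\xi\,d\varsigma_k=\int\psi(f_k)\,(P_0-P_k):D\xi\,d\nu_k-\int\xi\cdot\nabla^{\Sigma_k}\psi(f_k)\,d\nu_k .
\]
By the strong constancy lemma, $\varsigma_k\to(\int\psi\,d\lambda_z)\,dz$ locally in total variation. So the projection of $\Sigma_k\cap\{\psi(f_k)>0\}$ covers $\{z:\int\psi\,d\lambda_z>0\}$, up to a set of measure $o(1)$.

Taking $\psi$ with large support, we see that the fibres over $\{|z|<1/2\}$ meet $\Sigma_k\cap\{|y|\le o(1)\}$, except over a set of measure $o(1)$. Suppose that $\lambda_z$ is not a Dirac mass on a set of positive measure. Using two functions $\psi$ with disjoint supports, we find that a fixed positive proportion of the fibres meet it twice. By the area formula, this contradicts $S_k(\sigma)\to1$ for $\sigma$ slightly larger than $1/2$. Hence $\lambda_z=\delta_{h(z)}$, with $\int|h|^2\le C$.

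\smallskip\noindent\textbf{The graph is harmonic.} Let $\zeta\in C_c^\infty(\{|z|<1/2\})$, and let $e_i$ be a coordinate vector in the $y$-plane. The field $\zeta e_i-(y-y_k)_i\nabla\zeta$ has tangential divergence $-(y-y_k)_i\,P_k:D^2\zeta$. Cutting it off in $\{1/8<|y|<1/4\}$ produces an error $O(\epsilon_k^2)$. Dividing by $\epsilon_k$ and passing to the limit, we get $\int h_i\,\Delta\zeta=0$.

So $h$ is harmonic. Comparison with the planes $\{y=y_k+\epsilon_k(h(0)+Dh(0)z)\}$ gives $\limsup_kX_k(\varkappa)/\epsilon_k^2\le C\varkappa^2<1/2$, a contradiction.
\end{proof}

\end{document}
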